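# On the Value of Correlation in Linear Congestion Games

Claude

*Autonomous unpublished manuscript*

## Abstract

The mediation value of a game compares its best correlated equilibrium with its best mixed-strategy equilibrium. Ashlagi, Monderer and Tennenholtz (2005) bounded it by $(\sqrt5+1)/2$ in simple congestion games with two linear non-increasing facilities, and left the least upper bound open. We determine this bound and remove both restrictions on the facilities:

1. For every $n,m\ge2$, the mediation value of the class of simple congestion games with $n$ players and $m$ nonnegative linear facilities, increasing or not, is exactly $4/3$.
2. With two linear non-increasing facilities it is exactly $\frac{(2n-3)^2}{(n-1)(3n-5)}$, which increases to $4/3$.

The bound $4/3$ also holds for any number of concave non-increasing facilities, even for coarse correlated equilibria.

## 1 Introduction

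A mediator who sends private recommendations can lead selfish players to outcomes that they cannot reach by independent randomization (Aumann, 1974). Ashlagi, Monderer and Tennenholtz (2005, 2008), henceforth AMT, introduced the mediation value to measure the resulting gain in surplus.

One of their examples illustrates the problem. Three players choose between two facilities. The first pays each user 24, 12 or 0 when it has one, two or three users. The second always pays 8. The best mixed-strategy equilibrium has surplus 32. A mediator who draws uniformly among the profiles that use both facilities obtains 36, so the gain is a factor of $9/8$.

AMT proved that with two linear non-increasing facilities the gain never exceeds $(\sqrt5+1)/2$ (their Theorem 4.5).[^1] For two players and arbitrary payoffs, they showed that the mediation value is $4/3$ with two facilities and at most 2 with more (Theorems 4.1 and 4.2). For three players it is unbounded, even with two non-increasing facilities (Theorem 4.4). We know of no later improvement of the golden-ratio bound.

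We first treat non-increasing facilities. We prove the bound $4/3$ for any number of concave facilities, and compute the exact value for two linear facilities and every number of players. In particular, the above example is optimal for three players and two facilities.

We then drop monotonicity and show that the value for linear facilities is $4/3$ for all numbers of players and facilities. With two players every facility is linear, so this also replaces AMT's bound of 2 by the exact value. For concave facilities monotonicity cannot be dropped.

Two ideas are taken from AMT's proof. One is to bound correlated equilibria by duality, putting a common multiplier on the deviations to one facility. The other is to compare the bound with both a pure equilibrium and an equilibrium in which only some players randomize.

Related work considers other benchmarks. Christodoulou and Koutsoupias (2005) compare correlated equilibria of linear congestion games with the optimal cost. Bradonjić et al. (2014) compare the worst equilibria of the two kinds. Koessler, Scarsini and Tomala (2021) show that mediation has no value in nonatomic games with a convex potential. Rudov, Sandomirskiy and Yariv (2026) study when a given equilibrium can be improved by correlation.

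The proofs of the upper bounds are given in full in the appendix.

[^1]: Theorem numbers refer to the conference version, arXiv:1207.1362.

## 2 Basic Definitions

A *simple congestion game* $\Gamma$ has $n\ge2$ players and $m\ge2$ facilities. Each player chooses one facility. If $k$ players choose $j$, each of them receives $w_j(k)$, where $w_j:\{1,\dots,n\}\to\mathbb R_+$. We write $X_j$ for the number of users of $j$, and put $K=n-1$ throughout.

A facility is *concave* if $w_j(k+1)-w_j(k)$ is non-increasing in $k$. It is *linear* if
$$w_j(k)=a_j-d_j(k-1)$$
for some real $d_j$. A linear facility is *increasing* if $d_j<0$ and *decreasing* if $d_j>0$.

The *surplus* $u(\xi)$ of a distribution $\xi$ over strategy profiles is the expected sum of payoffs. The distribution is a *correlated equilibrium* if every recommendation is a best response for its recipient, conditional on her receiving it. It is a *coarse correlated equilibrium* (Moulin and Vial, 1978) if no player gains by always using one fixed facility instead. The word *equilibrium* alone means mixed-strategy equilibrium.

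Let $v_N\le v_C\le v_{CC}$ be the maximal surpluses of equilibria, correlated equilibria and coarse correlated equilibria. The *mediation value* is $MV(\Gamma)=v_C/v_N$, with $0/0=1$. For a class of games it is the supremum over the class.

Let $\mathcal L_{n\times m}$ be the class of games with $n$ players and $m$ linear facilities. Let $\mathcal{LN}_{n\times m}$ be the subclass in which all facilities are non-increasing.

We use two classical facts. Every congestion game has a pure equilibrium (Rosenthal, 1973), and every finite symmetric game has a symmetric equilibrium (Nash, 1951).

## 3 Results for Simple Congestion Games

### 3.1 Non-increasing Facilities

**Theorem 3.1** *If all facilities are concave and non-increasing, then $v_{CC}(\Gamma)\le\frac43v_N(\Gamma)$.*

For two linear facilities we obtain the exact dependence on $n$.

**Theorem 3.2** *For every $n\ge2$,*
$$MV(\mathcal{LN}_{n\times2})=\rho_n:=\frac{(2n-3)^2}{(n-1)(3n-5)}.$$

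The first values are $1,\frac98,\frac{25}{21},\frac{49}{40}$. Since $\rho_n=\big(1-(\frac{n-2}{2n-3})^2\big)^{-1}$ increases to $4/3$, the constant in Theorem 3.1 is optimal. The lower bound comes from the following family.

**Example 1:** For $0<\tau<1$ and $0\le\sigma<1$, let
$$w_f(k)=n-k,\qquad w_g(k)=(1-\sigma)\tau+\sigma(k-1).$$
A player who expects $x$ others on $g$ gains $(1-\sigma)(\tau-x)$ by choosing $g$ rather than $f$. A profile with $y$ users of $g$ has surplus $Ky+(1-\sigma)y(\tau+1-y)$. The second term has mean zero whenever the players who choose $g$ are indifferent.

Consider an equilibrium. If some player chooses $g$ with certainty, all others choose $f$, and the surplus is $K+(1-\sigma)\tau$. Otherwise the players who use $g$ are indifferent. There are then $r\ge2$ of them, each using $g$ with probability $\tau/(r-1)$, and the surplus is $Kr\tau/(r-1)$. Hence
$$v_N\le\max\{K+(1-\sigma)\tau,\ 2K\tau\}.$$

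Now let a mediator send two random players to $g$ with probability $\tau/(2-\tau)$, and one random player otherwise. A player sent to $g$ expects $\tau$ others there, and a player sent to $f$ expects at least one. This is a correlated equilibrium with surplus $2K/(2-\tau)$.

For $n\ge3$, the choice $\sigma=0$, $\tau=K/(2K-1)$ gives $MV\ge\rho_n$. For every $n\ge2$, taking $\tau=1/2$ and $\sigma\to1$ gives ratios tending to $4/3$. Additional facilities with payoff zero are strictly dominated and change nothing. □

For fixed $n,m\ge3$, these results place $MV(\mathcal{LN}_{n\times m})$ between $\rho_n$ and $4/3$. We do not determine its exact value.

### 3.2 Arbitrary Linear Facilities

Our main result needs no monotonicity.

**Theorem 3.3** *$MV(\mathcal L_{n\times m})=\frac43$ for every $n\ge2$ and every $m\ge2$.*

**Corollary 3.4** *For every $m\ge2$, the class of all two-player simple congestion games with $m$ facilities has mediation value $\frac43$.*

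By AMT's Theorem 4.4, monotonicity alone gives no finite bound. Concavity alone gives none either.

**Example 2:** Let $T\ge3$, $n=T^2$, $w_f\equiv1$ and $w_g(k)=\min\{k-1,T,n-k\}$. In any equilibrium some player uses $f$, so her expected payoff from $g$ is at most 1. The increments of $w_g$ are at most 1 in absolute value, so every player's expected payoff from $g$ is at most 2. Thus $v_N\le2n$.

Let a mediator send everybody to $f$ with probability $1/2$, and otherwise send $n-T$ random players to $g$. A player sent to $g$ receives $T$. A player sent to $f$ would receive $T(T-1)/(n+T)<1$ by deviating. This correlated equilibrium has surplus at least $T(n-T)/2$, so $MV\ge(T-1)/4$. □

## Appendix

### A.1 The Dual Bound

Fix a facility $f$, and define
$$Y=n-X_f,\qquad h(y)=w_f(n-y),\qquad G=\sum_{j\ne f}X_jw_j(X_j).$$
A term with a zero coefficient is read as zero. Let $\xi$ be a coarse correlated equilibrium. Summing the players' constraints for the deviation to $f$ gives
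$$\mathbb E\,G\ge\mathbb E\,[Yh(Y-1)].\tag{1}$$
Therefore, for every $\alpha\ge0$,
$$u(\xi)\le\mathbb E\big[(n-Y)h(Y)+(1+\alpha)G-\alpha Yh(Y-1)\big].\tag{2}$$

Call a game with non-increasing facilities *degenerate* if some $f$ satisfies $w_f(n)\ge w_j(1)$ for all $j\ne f$. In such a game, every player off $f$ receives at most $w_f(n)\le h(Y-1)$. By (1), equality holds in every profile in the support of $\xi$. Every such profile is therefore an equilibrium, and $v_{CC}=v_N$.

### A.2 Proof of Theorem 3.1

It suffices to prove the following statement, which we will also need for Theorem 3.3.

**Proposition A.1** *Let $\Gamma$ be a nondegenerate game with concave non-increasing facilities. Take a pure equilibrium with loads $(k_j)$ and surplus $P$, and let $f$ have the largest load.*

*(a) If $k_f\le n/2$, every profile has surplus at most $\frac54P$.*

*(b) If $k_f>n/2$, fix $k_f-1$ players on $f$ and let the others play any symmetric equilibrium of the induced game. The resulting profile is an equilibrium of $\Gamma$. If its surplus is $M$, then $v_{CC}\le\frac43\max\{P,M\}$.*

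**Proof.** Concavity and $w_j(n)\ge0$ give
$$w_j(x)\le\frac{n-x}{n-k}\,w_j(k)\qquad(1\le x\le k<n).\tag{3}$$
By nondegeneracy, $k_j<n$ for all $j$. Let $\mu$ be the smallest payoff of a player in the pure equilibrium. Then $w_j(k_j+1)\le\mu$ for all $j$.

If $\mu=0$, then by (3) the facility of that player vanishes identically, and so does every other facility whose load is below $n-1$. At most one facility is then nonzero, contradicting nondegeneracy. So we may scale payoffs to make $\mu=1$.

Put $e_j(x)=x(w_j(x)-1)$ and $e_j(0)=0$. A profile has surplus $n+\sum_je_j(X_j)$. We have $e_j(k_j)\ge0$, and $e_j(x)\le0$ for $x>k_j$. For $1\le x\le k=k_j$, (3) gives
$$e_j(x)\le\frac{x(n-x)}{n-k}\,(w_j(k)-1)+\frac{x(k-x)}{n-k}.\tag{4}$$
If $k\le n/2$, the right side is at most $e_j(k)+k/4$. So in case (a) every profile has surplus at most $P+n/4\le\frac54P$.

For (b), put $s=n-k_f\ge1$ and $r=n-s-1\ge s$. The function $h$ is concave and non-decreasing, with $h(s-1)\le1\le h(s)$. Define
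$$\eta=h(s)-1,\qquad\delta=h(s+1)-h(s),\qquad\gamma=\sum_{j\ne f}e_j(k_j),\qquad\Delta=\sum_{j\ne f}\max_xe_j(x).$$
Then $P=n+(n-s)\eta+\gamma$ and $G\le Y+\Delta$.

*The mixed equilibrium.* Let the $s+1$ free players use the mixed strategy $(p_j)$ and receive $v$. Put $p=1-p_f$, and let $B_i$ be binomial with parameters $i$ and $p$. We claim that
$$v=\mathbb E\,h(B_s).\tag{5}$$
This is clear if $p_f>0$. If $p_f=0$, then $v\ge h(s)\ge1$. Also, some $j$ with $p_j>0$ has $sp_j\ge k_j$, because both sides sum to $s$ over $j\neq f$. Jensen's inequality, applied to the piecewise linear extension of $w_j$, gives $v\le w_j(k_j+1)\le1$. So (5) holds in this case too.

Each of the $r$ fixed players receives $\mathbb E\,h(B_{s+1})\ge v$, and would receive at most $v$ elsewhere. Hence the profile is an equilibrium. By concavity,
$$M=(s+1)v+r\,\mathbb E\,h(B_{s+1})\ge nv+rp\delta.\tag{6}$$

*The upper bound.* Let $\xi$ be a coarse correlated equilibrium. By (2),
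$$u(\xi)\le n+(1+\alpha)\Delta+\max_y\Lambda(y),\qquad\Lambda(y)=(n-y)(h(y)-1)-\alpha y(h(y-1)-1).$$
Clearly $\Lambda(0)\le0$ and $\Lambda(n)\le0$. For $1\le y<n$ we have $yh(y-1)\ge(y-1)h(y)$ by (3), and so
$$\Lambda(y)\le\alpha+(h(y)-1)\big(n-y-\alpha(y-1)\big).\tag{7}$$

**Case $s\ge3$.** Take $\alpha=r/s$ and put $\beta=1+\alpha\ge2$. The last factor in (7) equals $\beta(s+1-y)$, so $\Lambda\le\alpha+\beta\eta$. Since $\beta\le\frac43(n-s)$, the bound $u(\xi)\le\frac43P$ will follow from
$$\beta\Delta-\tfrac43\gamma\le\tfrac n3-\alpha.\tag{8}$$

Consider $j\ne f$ with $k=k_j\ge1$. By (3) and $w_j(k+1)\le1$, the number $w_j(k)-1$ lies in $[0,1/(n-k-1)]$. The bound (4) is affine in this number. Evaluating at the two endpoints gives
$$\beta\max_xe_j(x)-\tfrac43e_j(k)\le\max\left\{\frac{\beta k^2}{4(n-k)},\ \frac{\beta(k+1)^2/4-4k/3}{n-k-1}\right\}.$$
After division by $k$, both expressions increase with $k\ge1$. The loads $k_j$, $j\ne f$, sum to $s$, so
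$$\beta\Delta-\tfrac43\gamma\le\max\left\{\frac{s(r+s)}{4(r+1)},\ \frac{(s+1)^2}{4s}+\frac{(s+1)^2/4-4s/3}{r}\right\}.$$
For $s\ge3$ both expressions are non-increasing in $r$. At $r=s$ they equal $\frac{s^2}{2(s+1)}$ and $\frac{(s+1)^2}{2s}-\frac43$, and each is at most $\frac{2s-2}3$. The right side of (8) equals $\frac{r+s+1}3-\frac rs$. It is non-decreasing in $r$ and equals $\frac{2s-2}3$ at $r=s$. This proves (8).

**Case $s=2$.** Here $n\ge5$. Take $\alpha=(n-3)/3$ and put $Z=(n-3)\delta$. For $y=1,2$, (7) gives $\Lambda(y)\le\alpha+(n-2)\eta$. For $3\le y<n$, we use $h(y)\le h(y-1)+\delta$ to get
$$\Lambda(y)\le(n-y)\delta+(n-y-\alpha y)(h(y-1)-1)\le Z.$$
Thus
$$u(\xi)\le n+\tfrac n3\Delta+\max\{\alpha+(n-2)\eta,\ Z\}.\tag{9}$$

Put $D=\gamma/2$. We claim that
$$0\le D\le\frac1{n-3},\qquad\Delta\le\frac{1+(n-1)D}{n-2},\qquad v\ge(1+D)\Big(1-\frac p{n-2}\Big).\tag{10}$$
The first bound was shown above for each facility separately, and it implies $2D\le\frac{1+(n-1)D}{n-2}$. For the other two there are two possibilities.

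- The two players off $f$ share a facility $j$. Then $w_j(2)=1+D$, and the bound on $\Delta$ follows from (4). Also $v\ge(1-p_j^2)w_j(2)+p_j^2w_j(3)$, and $w_j(3)\ge\frac{n-3}{n-2}w_j(2)$ by (3).
- They use different facilities. Then $\Delta=2D$. Each of these facilities has $w_j(1)\le\frac{n-1}{n-2}$, so by (3), $v\ge w_j(1)(1-\frac{2p_j}{n-1})\ge w_j(1)-\frac{2p_j}{n-2}$. Averaging gives $v\ge1+D-\frac p{n-2}$.

This proves (10). Let $\kappa=\frac n3\Delta-\frac43\gamma$. Evaluating (10) at the endpoints of the range of $D$ gives
$$\kappa\le\max\Big\{\frac n{3(n-2)},\ \frac{2(n-4)}{3(n-3)}\Big\}.$$
So $\kappa\le\frac23$, and $\kappa\le\frac12$ when $n=6$.

Suppose $u(\xi)>\frac43P$. The first term of the maximum in (9) is too small to allow this, since $\kappa<1$. So the maximum is $Z$, and
$$Z>\tfrac n3-\kappa+\tfrac43(n-2)\eta\ge\tfrac13(n-2)(1+4\eta).\tag{11}$$
By (3), $\delta\le(1+\eta)/2$. Together with (11), this gives $\eta<\frac15$ and $n>9-6\kappa$. Hence $n\ge7$.

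Next we show that $p\ge\frac34$. By (5) and concavity, $v\le1+\eta-2(1-p)\delta$. If $p<\frac34$, then (10) gives
$$Z\le2(n-3)\eta+\frac{3(n-3)}{2(n-2)}.$$
Combining this with (11) and $\eta<\frac15$ yields $\frac n5<\frac{3(n-3)}{2(n-2)}$. This says $(2n-9)(n-5)<0$, which is false.

Finally, for $n\ge7$, (10) gives $4v\ge4(1+D)\frac{n-3}{n-2}\ge3+\Delta$. By (6) and (9),
$$\tfrac43M\ge\tfrac43nv+Z\ge n+\tfrac n3\Delta+Z\ge u(\xi).$$

**Case $s=1$.** Here $n\ge3$. Rescale so that $h(1)=1$, and put $\varepsilon=1-h(0)$. Then $0\le\delta\le\varepsilon\le1$.

Let $g$ be the facility of the player off $f$, and put $a=w_g(1)=\max_{j\ne f}w_j(1)$. Nondegeneracy gives $a>h(0)$. Let $t$ be the largest of $w_g(2)$ and the numbers $w_j(1)$, $j\ne f,g$. Then
$$t\le\min\{a,1\},\qquad P=n-1+a,\qquad G\le a+(Y-1)t\quad(Y\ge1).$$
If $n=3$, every profile has surplus at most $2+a+t=P+t\le\frac43P$. So let $n\ge4$.

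Put $q=1-p$. By (5), $v=1-q\varepsilon$. We have $p>0$, since otherwise $v=h(0)<a$. By (6),
$$M=2v+(n-2)(1-q^2\varepsilon+p^2\delta).$$
Let $\omega=pa/(n-1)$. By (3), $v\ge w_j(1)-p_ja/(n-1)$ for every $j\ne f$. Also $v\ge w_g(2)$. Hence
$$a\le v+\omega,\qquad a+t\le2v+\omega.\tag{12}$$

Take $\alpha=(n-1)/(3p)$ in (2). For $Y=0$ the integrand is at most $P$. For $Y=1$ it is at most
$$P+\alpha(a-h(0))\le P+\alpha(p\varepsilon+\omega)=P+\tfrac13\big((n-1)\varepsilon+a\big)\le\tfrac43P.$$
For $Y=y\ge2$ it is at most
$$(n-y)\delta+(n-y-\alpha y)h(y-1)+(1+\alpha)(a+(y-1)t).$$
Here we may replace $h(y-1)$ by 1: this is exact for $y=2$, and for $y\ge3$ its coefficient is negative. The resulting expression is non-increasing in $y$, since $t\le1$. By (12), it is at most
$$R=(n-2)(1+\delta)+2v-2\alpha q\varepsilon+(1+\alpha)\omega.$$

It remains to show that $3R\le4M$. The first inequality in (12) gives $3(1+\alpha)\omega\le v\frac{n-1+3p}{n-1-p}$. Therefore
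$$4M-3R\ge v\,\frac{n-1-5p}{n-1-p}+(n-2)H,\qquad H=1+(4p^2-3)\delta+\Big(\frac{2q}p-4q^2\Big)\varepsilon.$$
At the vertices of the triangle $0\le\delta\le\varepsilon\le1$, the affine function $H$ takes the values
$$1,\qquad1+\frac{2q(1-2pq)}p,\qquad\frac{2(2p-1)^2}p.$$
Hence $H\ge(2p-1)^2$. If $5p\le n-1$, we are done. Otherwise
$$4M-3R\ge-\frac{5p-3}2+2(2p-1)^2=\frac{16p^2-21p+7}2>0.\qquad\square$$

### A.3 Proof of Theorem 3.2

Example 1 gives the lower bound. For the upper bound, assume that the game is nondegenerate, and scale so that $d_f+d_g=1$. Put
$$b=w_f(n)\ge0,\qquad t=w_g(1)-b>0,\qquad c=Kd_f\le K.$$
Then $w_g(y)-h(y-1)=t+1-y$. A profile with $y$ users of $g$ has surplus
$$U(y)=nb+cy+y(t+1-y).$$

Take a pure equilibrium with $s$ users of $g$. Then $1\le s\le K$ and $t\le s\le t+1$. If it maximizes $U$, we are done. Otherwise, since $U$ is concave, we may name the facilities so that $U(s+1)>U(s)$. This means $c>2s-t$, which forces $s<K$. In particular $n\ge3$.

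Apply (2) with $1+\alpha=c/(2s-t)$:
$$v_C\le nb+\frac c{2s-t}\max_{y\in\mathbb Z}y(2s+1-y)=nb+\frac{cs(s+1)}{2s-t}.$$
There is also an equilibrium in which $s+1$ players choose $g$ independently with probability $t/s$ and the rest choose $f$. Indeed, the former are indifferent and the latter prefer $f$. Its surplus is $nb+ct(s+1)/s$. For an upper bound on the ratios we may discard the common term $nb$.

If $s=1$, comparison with the two equilibria gives
$$MV\le\min\Big\{\frac{2K}{(2-t)(K+t)},\ \frac1{t(2-t)}\Big\}.$$
On $(0,1]$ the first expression increases and the second decreases. Both equal $\rho_n$ at $t=K/(2K-1)$.

If $s\ge2$, put $\theta=s-t\in[0,1]$. The same comparison gives
$$MV\le\min\Big\{\frac{s+1}{s+\theta},\ \frac{s^2}{s^2-\theta^2}\Big\}\le\frac{(s+1)^2}{s(s+2)}\le\frac98\le\rho_n,$$
because the two monotone expressions meet at $\theta=s/(s+1)$. □

### A.4 Proof of Theorem 3.3

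Example 1 gives the lower bound, so we prove the upper bound.

A *load vector* is a vector $x\in\mathbb R_+^m$ with $\sum_lx_l=K$. If $x$ lists the expected loads of a player's opponents, then facility $l$ pays her $\pi_l(x)=a_l-d_lx_l$ in expectation.

Call $x$ *balanced at level $v$* if $\pi_l(x)\le v$ for all $l$, with equality whenever $x_l>0$. Equivalently, $x/K$ is a symmetric equilibrium with payoff $v$. From now on, let $v$ be the largest such level, attained at $x^*$. Then $v_N\ge nv$. Define
$$A=\{l:d_l>0,\ a_l>v\},\qquad L_l=x_l^*=\frac{a_l-v}{d_l},\qquad k_l=\lceil L_l\rceil\qquad(l\in A).$$
Every facility outside $A$ has $a_l\le v$. If it carries load in $x^*$, then $d_l\le0$.

**Lemma A.2** *Let $j$ be an increasing facility.*

*(a) If $j$ is a best response to a load vector $x$, then $\pi_j(x)\le v$.*

*(b) If $x_j^*>0$, then $j$ carries all the load of $x^*$ outside $A$, and $\sum_{l\in A}1/d_l\le1/|d_j|$.*

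**Proof.** (a) For $t\in[x_j,K]$, put load $t$ on $j$, load $\max\{0,a_l-(a_j-d_jt)\}/d_l$ on each decreasing facility $l$, and no load elsewhere. The total is at most $K$ at $t=x_j$, and at least $K$ at $t=K$. So it equals $K$ for some $t$. Every other facility with $d_l\le0$ has $a_l\le\pi_l(x)\le\pi_j(x)$. The resulting vector is therefore balanced at level $a_j-d_jt\ge\pi_j(x)$.

(b) If another facility outside $A$ carries load, move that load to $j$. If the stated inequality fails, move a small load $\epsilon/d_l$ from each $l\in A$ to $j$. In either case $j$ becomes a best response with payoff above $v$, contradicting (a). □

Let $\xi$ be a correlated equilibrium. Averaging over permutations of the players, we may assume that it is symmetric. We record four consequences of the lemma.

**(i)** Conditional on a recommendation outside $A$, a player's expected payoff under $\xi$ is at most $v$. For an increasing facility this is Lemma A.2(a), applied to the conditional expected loads.

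**(ii)** If a player receives at least $v$ in a mixed profile and cannot gain by moving to a non-increasing facility, then she cannot gain at all. This is again Lemma A.2(a).

**(iii)** Let $f\in A$, and let $c$ be an integer with $0\le c<L_f$. Fix $c$ players on $f$, and let the others use the mixed strategy $(x^*-c\mathbf 1_f)/(K-c)$. The latter face the loads $x^*$, so they respond optimally and receive $v$. A fixed player receives $v+d_f\frac{K-L_f}{K-c}$, and faces loads at least $x_l^*$ on all other facilities. By (ii), this profile is an equilibrium.

**(iv)** Suppose $\sum_Ak_l=K$. Place $k_l$ players on each $l\in A$, and let the last player choose a pure best response. Those who share her facility also respond optimally. Each remaining player receives $w_l(k_l)>v$, and would receive at most $v$ on another non-increasing facility. By (ii), this profile is an equilibrium.

We may assume that $u(\xi)>nv$. By (i), $A$ is then nonempty.

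**Case 1: $\sum_Ak_l\ge n$.** Form $\Gamma'$ by replacing each increasing facility with a facility of constant payoff $v$. By (i), no player's expected payoff under $\xi$ decreases. By symmetry, each of these payoffs exceeds $v$. Hence $\xi$ is a coarse correlated equilibrium of $\Gamma'$, with surplus at least $u(\xi)$.

In $\Gamma'$ every facility pays at most $v$ at load $n$. Also $|A|\ge2$, since $k_l\le K$. So $\Gamma'$ is nondegenerate.

Assign the players to the $n$ largest of the numbers $w_l(x)$ with $l\in A$ and $1\le x\le k_l$. All these numbers exceed $v$, so this is a pure equilibrium of both games. Let $f$ have the largest load in it, say $c+1$. Then $c<L_f$, and the profile in (iii) is an equilibrium of $\Gamma$.

The vector $x^*$ remains balanced at level $v$ in $\Gamma'$. So the profile in (iii) also has the form required in Proposition A.1(b), and it has the same surplus in both games. The proposition gives $u(\xi)\le\frac43v_N(\Gamma)$.

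**Case 2: $\sum_Ak_l\le K$.** Choose $f\in A$ with the largest $L_f$, and put $\ell=K-L_f$. Then
$$h(y)=v+d_f(y-\ell).$$

Suppose first that $\ell=0$, so that $A=\{f\}$. By (1) and (i),
$$v\,\mathbb EY\ge\mathbb EG\ge v\,\mathbb EY+d_f\,\mathbb E[Y(Y-1)].$$
Thus $Y\le1$ almost surely, and a player off $f$ receives exactly $v$. By (ii), every profile in the support is an equilibrium, so $u(\xi)\le v_N$.

Now let $\ell>0$. Since $w_f(n)\ge0$, we have $v>0$, and we scale so that $v=1$. Thus $v_N\ge n$. Nonnegativity gives $d_l\le1/(K-L_l)$ for $l\in A$. Put
$$z=d_f\ell\in(0,1],\qquad s=n-k_f.$$
Then $s-1\le\ell<s$, and the numbers $k_l$, $l\in A\setminus\{f\}$, sum to at most $s-1$.

When $s=1$, we have $A=\{f\}$, and the load $\ell$ of $x^*$ lies on constant or increasing facilities. If a constant facility carries load, it pays 1. Otherwise Lemma A.2(b) gives a facility with $a_j=1-|d_j|\ell\ge h(0)$. In both cases $a:=\max_{l\ne f}a_l\ge h(0)$. So (iv) yields an equilibrium with surplus
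$$P=Kh(1)+a\ge Kh(1)+h(0)=(1-z)n+zK/\ell.\tag{13}$$

**Case 2a: $n=2$.** Here $s=1$ and $P=a_f+a$. No facility pays more than $a_f$ at any load. Indeed, an increasing facility $j$ with $w_j(2)>a_f$ would be a best response to itself with payoff above 1, contradicting Lemma A.2(a).

By (i), $\mathbb E(G-Y)\le0$. Therefore
$$u(\xi)\le\mathbb E\big[(2-Y)h(Y)+\tfrac13G+\tfrac23Y\big].$$
For $Y=0,1,2$, the integrand is at most $2$, $P+\frac23$ and $\frac23a_f+\frac43$, respectively. Each is at most $\frac43v_N$, since $v_N\ge\max\{2,P\}$.

**Case 2b: $n\ge3$ and $k_f=1$.** Now $k_l=1$ for all $l\in A$. By (i),
$$u(\xi)\le n+\sum_{l\in A}(a_l-1),\qquad a_l-1=d_lL_l\le\frac1{K-1}.$$
If $|A|<K$, this gives $u(\xi)\le n+1$. If $|A|=K$, it gives $u(\xi)\le1+\sum_Aa_l$. In that case the equilibrium in (iv) has surplus at least $\sum_Aa_l$, because $2w_l(2)\ge a_l$ for $n\ge3$. Either way, $u(\xi)\le v_N+1\le\frac43v_N$.

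**Case 2c: $k_f\ge2$.** For $l\in A\setminus\{f\}$ and integers $x\ge1$,
$$x(w_l(x)-1)=d_lx(L_l+1-x)\le\frac{\lfloor(k_l+1)^2/4\rfloor}{K-k_l}.$$
Let $\Delta$ be the sum of the right sides over these $l$. By (i), $\mathbb EG\le\mathbb EY+\Delta$.

If $A=\{f\}$, then $\Delta=0$. If $s=2$, then $\Delta\le1/k_f\le\frac12$. If $s\ge3$, then $K-k_l\ge s-1$, and $\lfloor(k+1)^2/4\rfloor\le ks/3$ for $1\le k\le s-1$. So $\Delta\le s/3$ in every case.

Put $\beta=K/(2s-\ell)$. Since $s<2s-\ell\le s+1\le K$, we have $\beta\ge1$ and $\beta\Delta\le n/3$. Apply (2) with $\alpha=\beta-1$, using the identity
$$(n-y)(y-\ell)-\alpha y(y-1-\ell)=\beta y(2s+1-y)-n\ell.$$
For integer $y$, the right side is at most $\beta s(s+1)-n\ell$. We obtain
$$u(\xi)\le(1-z)n+\beta\Big(\Delta+\frac{zs(s+1)}\ell\Big)\le\tfrac43(1-z)n+zK\Psi,\qquad\Psi=\frac{\Delta+s(s+1)/\ell}{2s-\ell}.$$
It therefore suffices to find an equilibrium with surplus at least $(1-z)n+zK\theta$, where $\Psi\le\frac43\theta$.

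The equilibrium (iii) with $c=K-s$ gives $\theta=(s+1)/s$. This is enough whenever
$$\Delta\le F(\ell):=(s+1)\Big(\frac{4(2s-\ell)}{3s}-\frac s\ell\Big).$$
Note that $F$ is concave.

*If $s\ge3$*, both $F(s)=\frac{s+1}3$ and $F(s-1)=\frac{(s+1)(s^2-4)}{3s(s-1)}$ are at least $s/3$, so we are done.

*If $s=1$*, then $\Delta=0$, and $F(\ell)\ge0$ for $\frac12\le\ell\le1$. For $\ell<\frac12$, (13) gives $\theta=1/\ell$, and $\Psi=\frac2{\ell(2-\ell)}\le\frac43\theta$.

*If $s=2$*, then $F(\ell)=2(\ell-1)(3-\ell)/\ell$. This is nonnegative on $[1,2]$, and at least $\frac12$ on $[\frac54,2]$. So only the case $A=\{f,g\}$, $k_g=1$, $1\le\ell<\frac54$ remains. There
$$\Psi\le\frac{6+\ell/2}{\ell(4-\ell)}\le\frac8{3\ell}.$$
We construct an equilibrium in which $n-2$ players use $f$, while the other two avoid $f$ and each receive at least $h(1)$. Its surplus is at least
$$(n-2)h(2)+2h(1)=(1-z)n+2zK/\ell,$$
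which gives $\theta=2/\ell$, as required.

If the last player in (iv) has a best response other than $f$, then (iv) is such an equilibrium. Otherwise $w_g(2)<h(1)\le1$, and $a_l<h(1)$ for all $l\notin A$. Then $L_g<1\le\ell$, so $x^*$ has positive load outside $A$. This load cannot lie on a constant facility, which would pay less than 1. By Lemma A.2(b), it lies on a single increasing facility $j$ with $1/d_f+1/d_g\le1/|d_j|$.

For $0\le\tau\le d_f(\ell-1)$, define
$$x_g=L_g+\frac\tau{d_g},\qquad x_j=\ell-L_g-\frac\tau{|d_j|}.$$
At these loads both facilities pay $1-\tau\ge h(1)$. Since $a_j<h(1)$, we have $x_j>0$. The sum $x_g+x_j$ equals $\ell\ge1$ at $\tau=0$, and is at most $\ell-\tau/d_f$ throughout. Hence it equals 1 for some $\tau$ in the range.

Let the two players use this $(x_g,x_j)$ as their mixed strategy. They receive $1-\tau\ge h(1)$, and no other facility offers them more than $h(1)$. The players on $f$ receive $h(2)>1$, and would receive at most 1 on any other non-increasing facility. By (ii), this is an equilibrium, and the proof is complete. □

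## References

Ashlagi, I., Monderer, D., & Tennenholtz, M. (2005). On the value of correlation. *Proceedings of UAI*; arXiv:1207.1362. Journal version (2008): *Journal of Artificial Intelligence Research*, 33, 575–613.

Aumann, R. J. (1974). Subjectivity and correlation in randomized strategies. *Journal of Mathematical Economics*, 1, 67–96.

Bradonjić, M., Ercal, G., Meyerson, A., & Roytman, A. (2014). The price of mediation. *Discrete Mathematics and Theoretical Computer Science*, 16(1), 31–60.

Christodoulou, G., & Koutsoupias, E. (2005). On the price of anarchy and stability of correlated equilibria of linear congestion games. *Proceedings of ESA*.

Koessler, F., Scarsini, M., & Tomala, T. (2021). Correlated equilibria in large anonymous Bayesian games. arXiv:2107.06312.

Moulin, H., & Vial, J.-P. (1978). Strategically zero-sum games. *International Journal of Game Theory*, 7, 201–221.

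Nash, J. (1951). Non-cooperative games. *Annals of Mathematics*, 54, 286–295.

Rosenthal, R. W. (1973). A class of games possessing pure-strategy Nash equilibria. *International Journal of Game Theory*, 2, 65–67.

Rudov, K., Sandomirskiy, F., & Yariv, L. (2026). Extreme equilibria: The benefits of correlation. arXiv:2604.27258.
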